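\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptionO}{Assumption}
\renewcommand{\theassumptionO}{(O\arabic{assumptionO})}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\PP}{\mathrm{P}}
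\newcommand{\BB}{\mathrm{B}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dia}{{\diamond}}

\title{The kinetic Fokker-Planck equation in rough cylindrical domains: classical solutions and two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic Fokker-Planck equation and the absorbed Langevin process in $D=\cO\times\R^d$, where the boundary of the bounded open set $\cO$ is only assumed to be locally the graph of a continuous function. We prove that there is a unique bounded classical solution, represent it probabilistically, and identify the boundary points at which continuity can fail. There is no such point if $\cO$ is convex or $\cC^{1,1/2}$, and we find the exact threshold, which involves an iterated logarithm. For connected $\cO$ we also prove that the absorbed transition density is comparable, on the whole of $D\times D$, to the product of the principal eigenfunctions, with constants of optimal order in small time. To our knowledge, this comparison is new for $d\geq2$ even when $\cO$ is a ball. It yields a global boundary Harnack inequality, convergence to the quasi-stationary distribution uniformly in the initial law, and a positive solution with zero initial and boundary values.
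\end{abstract}

\section{Introduction and motivation}

The position $q_t\in\R^d$ and velocity $p_t\in\R^d$ of a system subject to a force $F$, to friction and to thermal noise are described by the Langevin process
\begin{equation}\label{eq:Langevin}
  \left\{\begin{aligned}
    &\dd q_t=p_t\,\dd t,\\
    &\dd p_t=F(q_t)\,\dd t-\gamma p_t\,\dd t+\sigma\,\dd B_t.
  \end{aligned}\right.
\end{equation}
A metastable state of this system is usually a set $\cO$ of positions, and one is led to absorb the process when it leaves $D=\cO\times\R^d$. Such a set need not be smooth. A Voronoi cell, or a region defined by several inequalities, has corners.

For bounded $\cO$ of class $\cC^2$, Leli\`evre, Ramil and Reygner~\cite{LRR} constructed the classical solution of the associated kinetic Fokker-Planck equation. They proved that this solution and the absorbed transition density are continuous up to the boundary, and gave a Gaussian upper bound on the density. Earlier results in low dimension are in~\cite{HJV,HJJ}.

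The boundary theory has since been refined, for boundaries of class at least $\cC^{1,1}$. H\"older estimates were obtained in~\cite{Sil,Zhu22}, and the optimal exponent in~\cite{Zhu25,KW1}. Ramil and Rousset~\cite{RR} classified the regular points and solved the stationary problem in $\cC^{3,1}$ domains which need not be cylindrical. With less regularity, Avelin and Hou~\cite{AH} developed Perron's method in arbitrary bounded domains, and Niebel and Valentini~\cite{NV} showed that $\cC^{1,1/2}$ is the threshold for the natural kinetic trace inequality with bounded velocities.

Less is known about lower bounds. Ramil~\cite{Ram} proved explicit two-sided estimates on the absorbed density when $\cO$ is an interval, and deduced uniform convergence to the quasi-stationary distribution. In higher dimension, the convergence estimates of~\cite{LRRqsd,GNW,CLRRV} depend on the initial law. Kim and Weidner~\cite{KW2} proved local boundary Harnack estimates near smooth boundaries. Their estimates exclude the layer in which solutions vanish to infinite order, where the quotient of two local solutions may be unbounded.

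In this work we assume only that $\partial\cO$ is locally a continuous graph, so that cusps and fractal boundaries are allowed. In every dimension, we obtain:
\begin{enumerate}
  \item existence, uniqueness and a probabilistic representation of the classical solution, with the exact set where continuity may fail;
  \item for Lipschitz domains, uniqueness from boundary values prescribed almost everywhere on the outgoing boundary, and a sharp condition for continuity on all of $\ov D$;
  \item two-sided bounds on the absorbed density, valid up to the boundary and for all velocities.
\end{enumerate}
The main tool is the translation of trajectories in the vertical direction of a chart. This operation keeps a trajectory in $\cO$, and the Girsanov theorem controls its cost. Translations are a classical way to exclude exceptional events, see~\cite{DLS}. The third item is a form of the intrinsic ultracontractivity of Davies and Simon~\cite{DS}. For elliptic operators in rough domains, this property is due to Davis~\cite{Dav}, Ba\~nuelos~\cite{Ban}, and Bass and Burdzy~\cite{BB}, and our multiscale argument adapts the box method of the latter authors. We define the boxes through the survival probability itself, so that no information on the rate of decay at the boundary is needed.

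\medskip
\textbf{Outline.} Section~\ref{sec:main} contains the statements. The boundary value problem is solved in Section~\ref{sec:ibvp}, and Lipschitz domains are treated in Section~\ref{sec:lip}. The two-sided bounds are proven in Section~\ref{sec:two}. Section~\ref{sec:cons} deals with the continuity of the density and with the corollaries. Two approximation lemmas are proven in the Appendix.

\medskip
\textbf{Notation.} For $x=(q,p)\in\R^{2d}$ we set $\dia x=(q,-p)$. Open and closed balls are written $\BB(\xi,\rho)$ and $\ov\BB(\xi,\rho)$, the Lebesgue measure of $A$ is $|A|$, and $\cC^b$ stands for bounded continuous functions. We write $\R_+^*=(0,\infty)$. We fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The positive constants $c,C$ may change from line to line and, unless stated otherwise, depend only on $\cO,F,\gamma,\sigma$.

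\section{Main results}\label{sec:main}

We fix $\gamma\in\R$, $\sigma>0$, $F\in\cC^\infty(\R^d,\R^d)$ and a nonempty bounded open set $\cO$. Only the values of $F$ near $\ov\cO$ matter, so we take $F$ compactly supported. Let $X^x_t=(q^x_t,p^x_t)$ be the solution of~\eqref{eq:Langevin} started from $x$, and $(\mathcal F_t)_{t\geq0}$ the augmented filtration of $B$. The generator is
$$\cL=p\cdot\nabla_q+(F(q)-\gamma p)\cdot\nabla_p+\frac{\sigma^2}{2}\Delta_p,$$
and $\cL^*$ is its formal adjoint in $\mathrm L^2(\dd x)$. For $x\in\ov D$ we set
$$\tau^x=\inf\{t>0:q^x_t\notin\cO\},\qquad S_t(x)=\P(\tau^x>t),\qquad \PP^D_t(x,A)=\P(X^x_t\in A,\tau^x>t).$$
A tilde, as in $\wt X$, $\wt\tau$, $\wt S$, means that $\gamma$ is replaced by $-\gamma$.

\subsection{The unabsorbed process and the case of a smooth boundary}\label{ss:known}

We shall use the following results of~\cite{LRR}.
\begin{enumerate}[label={\rm(\Alph*)}]
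\item (Lemmas 3.1 and 3.8.) Almost surely, $\sup_{s\leq t}|X^x_s-X^y_s|\leq \ee^{Ct}|x-y|$. On bounded time intervals, the law of $X^x$ is equivalent to its law for $F=0$, $\gamma=0$.

\item (Proposition 2.17 and Theorem 2.19.) For $t>0$, $X^x_t$ has a smooth density $\pp_t(x,y)$. For $t\leq1$, it is at most a constant times the Gaussian density obtained by replacing $(F,\sigma)$ with $(0,\sqrt2\sigma)$. In particular $\pp_t\leq C(t\wedge1)^{-2d}$, and $\pp_t\to0$ as $t\to0$, uniformly on the product of two disjoint compact sets.

\item (Theorem 2.10.) Let $\cO$ be $\cC^2$, with outward normal $n$. Let $\Gamma^+,\Gamma^0,\Gamma^-$ be the parts of $\partial D$ where $p\cdot n(q)$ is positive, zero and negative. For $f\in\cC^b(D\cup\Gamma^-)$ and $g\in\cC^b(\Gamma^+\cup\Gamma^0)$, the function
\begin{equation}\label{eq:u}
  u(t,x)=\E\left[\one_{\tau^x>t}f(X^x_t)+\one_{\tau^x\leq t}\,g(X^x_{\tau^x})\right]
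\end{equation}
is smooth and solves $\partial_tu=\cL u$ on $\R_+^*\times D$, and it is continuous on $\R_+^*\times\ov D$. It is the only bounded classical solution with initial value $f$ and boundary value $g$ on $\Gamma^+$.

\item (Theorems 2.20 and 6.2.) If $\cO$ is $\cC^2$, then $\PP^D_t(x,\cdot)$ has a density $\pp^D_t(x,y)$ which is smooth on $\R_+^*\times D\times D$, is positive there if $\cO$ is connected, and satisfies
\begin{equation}\label{eq:kolmo}
  \partial_t\pp^D=\cL_x\pp^D=\cL^*_y\pp^D,\qquad \pp^D_t(x,y)=\ee^{d\gamma t}\,\wt\pp^D_t(\dia y,\dia x).
\end{equation}
\end{enumerate}

\subsection{Kinetic Fokker-Planck equation in rough domains}

\subsubsection{Probabilistic representation of the classical solution}

\begin{assumptionO}\label{O1}
Every point of $\partial\cO$ has an open neighborhood $U$ such that
$$\cO\cap U=\{q\in U: q\cdot e>\Phi(\underline q)\},$$
where $e$ is a unit vector, $\underline q$ is the orthogonal projection of $q$ on $e^\perp$, and $\Phi:e^\perp\to\R$ is continuous.
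\end{assumptionO}

There may be no normal vector, so we use the process to select the part of the boundary which carries the data.

\begin{definition}[Regular points]
We set $\cR=\{x\in\partial D:\P(\tau^x=0)=1\}$ and $\Sigma=\ov\cR\setminus\cR$.
\end{definition}

By Blumenthal's zero-one law, $\tau^x>0$ almost surely for $x\in\ov D\setminus\cR$. By~(A), the sets $\cR$ and $\Sigma$ do not depend on $F$ or $\gamma$.

\begin{proposition}[Exit event]\label{prop:exit}
Under Assumption~\ref{O1}, for all $x\in\ov D$, almost surely,
$$\tau^x=\ov\tau^x:=\inf\{t>0:q^x_t\notin\ov\cO\},\qquad\text{and}\qquad X^x_{\tau^x}\in\cR\ \text{ if }\tau^x<\infty.$$
\end{proposition}

A \emph{classical solution} of the problem
\begin{equation}\label{eq:ibvp}
  \left\{\begin{aligned}
    \partial_tv(t,x)&=\cL v(t,x) && t>0,\quad x\in D,\\
    v(0,x)&=f(x) && x\in D,\\
    v(t,x)&=g(x) && t>0,\quad x\in\cR,
  \end{aligned}\right.
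\end{equation}
is a function $v\in\cC^{1,2}(\R_+^*\times D)$ which is continuous on $(\R_+\times D)\cup(\R_+^*\times\cR)$ and satisfies~\eqref{eq:ibvp} pointwise.

\begin{theorem}[Classical solution]\label{thm:ibvp}
Let Assumption~\ref{O1} hold, let $f\in\cC^b(\ov D\setminus\cR)$ and $g\in\cC^b(\ov\cR)$, and define $u$ on $\R_+\times\ov D$ by~\eqref{eq:u}.
\begin{enumerate}
  \item Initial and boundary values: $u(0,\cdot)=f$ on $\ov D\setminus\cR$, and $u(t,\cdot)=g$ on $\cR$ for all $t\geq0$.
  \item Continuity: $u$ is continuous at every point of $\R_+^*\times(\ov D\setminus\Sigma)$ and of $\{0\}\times(\ov D\setminus\ov\cR)$. If $u(0,\cdot)$ is continuous on $\ov D$, then $u$ is also continuous at every point of $\{0\}\times\cR$.
  \item Interior regularity: $u\in\cC^\infty(\R_+^*\times D)$ and $\partial_tu=\cL u$ on this set.
  \item Uniqueness: $u$ is the only classical solution of~\eqref{eq:ibvp} which is bounded on $[0,T]\times D$ for all $T>0$.
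  \item Optimality: if $f=1$, $g=0$, $t>0$ and $x\in\Sigma$, then $u(t,y)$ has no limit when $y\in D$ tends to $x$.
\end{enumerate}
\end{theorem}

The set $\ov\cR\setminus\cR$ already appears as the location of possible discontinuities in~\cite{RR}, for smooth non-cylindrical domains.

\subsubsection{Lipschitz domains}

We say that $\cO$ is Lipschitz if the functions $\Phi$ in Assumption~\ref{O1} can be taken Lipschitz continuous. The outward normal $n$ is then defined on the set $\partial^*\cO$ of points where the boundary is differentiable, which has full surface measure. We define $\Gamma^+,\Gamma^0,\Gamma^-\subset\partial^*\cO\times\R^d$ by the sign of $p\cdot n(q)$. On $\R_+^*\times\partial D$, the words ``negligible'' and ``almost every'' refer to the product of $\dd t$, the surface measure and $\dd p$.

\begin{theorem}[Lipschitz domains]\label{thm:lip}
Assume that $\cO$ is Lipschitz.
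\begin{enumerate}
  \item If $\mathcal N\subset\R_+^*\times\partial D$ is negligible and $x\in\R^{2d}$, then almost surely $(t,X^x_t)\notin\mathcal N$ for all $t>0$.
  \item We have $\Gamma^+\subset\cR\subset\ov{\Gamma^+}$. For $x\in\ov D\setminus\cR$, almost surely $X^x_{\tau^x}\in\Gamma^+$ if $\tau^x<\infty$.
  \item Let $f,g,u$ be as in Theorem~\ref{thm:ibvp}. Let $v\in\cC^{1,2}(\R_+^*\times D)\cap\cC(\R_+\times D)$ satisfy the first two lines of~\eqref{eq:ibvp} and be bounded on $[0,T]\times D$ for all $T>0$. If $v$ has limit $g(x)$ at almost every $(t,x)\in\R_+^*\times\Gamma^+$, then $v=u$.
\end{enumerate}
\end{theorem}

To decide whether $\Sigma$ is empty, we introduce, for small $s>0$,
$$m(s)=\sup\left\{(q-z)\cdot n(z):z\in\partial^*\cO,\ q\in\ov\cO,\ |q-z|\leq s\right\},\qquad \kappa(s)=s^{3/2}\sqrt{\log\log(1/s)}.$$
Notice that $m=0$ if $\cO$ is convex, and $m(s)=O(s^{1+\alpha})$ if $\cO$ is $\cC^{1,\alpha}$.

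\begin{theorem}[Sharp condition for continuity]\label{thm:sharp}\leavevmode
\begin{enumerate}
  \item If $\cO$ is Lipschitz and $m(s)=o(\kappa(s))$ as $s\to0$, then $\cR=\ov{\Gamma^+}$ and $\Sigma=\emptyset$.
  \item For every $d\geq2$, there is a connected set $\cO$, of class $\cC^{1,\alpha}$ for all $\alpha<1/2$, such that $m(s)=O(\kappa(s))$ and $\Sigma\neq\emptyset$.
\end{enumerate}
\end{theorem}

For a $\cC^1$ set, $\ov{\Gamma^+}=\Gamma^+\cup\Gamma^0$. Hence the statement of~\cite[Theorem~2.10]{LRR} holds unchanged in $\cC^{1,1/2}$ domains, and for $d\geq2$ the exponent $1/2$ cannot be lowered. The same exponent occurs in~\cite{NV}, but the counterexamples there are strictly convex, whereas convex sets always satisfy~(i).

\subsection{Two-sided bounds for the absorbed Langevin process}

\begin{assumptionO}\label{O2}
The open set $\cO$ has a single connected component.
\end{assumptionO}

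\begin{theorem}[Transition density]\label{thm:density}
Under Assumption~\ref{O1}, the kernels $\PP^D_t(x,\cdot)$, $t>0$, $x\in D$, have a density $\pp^D\in\cC^\infty(\R_+^*\times D\times D)$ which satisfies~\eqref{eq:kolmo}. It extends continuously to $\R_+^*\times(\ov D\setminus\Sigma)\times(\ov D\setminus\dia\Sigma)$. The extension vanishes if $x\in\cR$ or $\dia y\in\cR$. Under Assumption~\ref{O2}, it is positive at all other points.
\end{theorem}

\begin{theorem}[Two-sided bounds]\label{thm:two}
Let Assumptions~\ref{O1} and~\ref{O2} hold. There exist $\lambda>0$ and positive integrable functions $\phi,\psi\in\cC^b(D)$, with $\int_D\phi\psi=1$, such that for all $t>0$,
\begin{equation}\label{eq:eigen}
  \int_D\pp^D_t(x,y)\phi(y)\,\dd y=\ee^{-\lambda t}\phi(x),\qquad\int_D\psi(x)\pp^D_t(x,y)\,\dd x=\ee^{-\lambda t}\psi(y).
\end{equation}
Moreover, there exist $C,\alpha>0$ such that, with $\omega(t)=Ct^{-3}\ee^{-\alpha t}$,
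\begin{equation}\label{eq:two}
  \forall t>0,\quad\forall x,y\in D,\qquad \ee^{-\omega(t)}\leq k_t(x,y):=\frac{\pp^D_t(x,y)}{\ee^{-\lambda t}\phi(x)\psi(y)}\leq\ee^{\omega(t)}.
\end{equation}
The order $t^{-3}$ is optimal on both sides: for small $t$, $\inf k_t\leq\ee^{-c/t^3}$ and $\sup k_t\geq\ee^{c/t^3}$.
\end{theorem}

Principal eigenfunctions were constructed in~\cite{LRRqsd,GNW,CLRRV}. The new statement is~\eqref{eq:two}, with its optimality. In contrast with the one-dimensional result of~\cite{Ram}, we do not give explicit profiles for $\phi$ and $\psi$. The proof shows that they are comparable to $S_1$ and $\wt S_1\circ\dia$.

\begin{corollary}[Harnack inequality, uniform convergence and non-uniqueness]\label{cor}
Let Assumptions~\ref{O1} and~\ref{O2} hold.
\begin{enumerate}
  \item Let $f_1,f_2\geq0$ be bounded measurable functions on $D$, neither of which vanishes almost everywhere, and let $u_i(t,x)=\E[\one_{\tau^x>t}f_i(X^x_t)]$. For all $t>0$,
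  $$\sup_{x\in D}\frac{u_1(t,x)}{u_2(t,x)}\leq\ee^{4\omega(t)}\inf_{x\in D}\frac{u_1(t,x)}{u_2(t,x)}.$$
  \item Let $\mu(\dd y)=\psi(y)\dd y/\int_D\psi$ be the quasi-stationary distribution. For every initial law $\nu$ on $D$, every $t>0$ and every Borel set $A\subset D$,
  $$\ee^{-2\omega(t)}\mu(A)\leq\P_\nu(X_t\in A\mid\tau>t)\leq\ee^{2\omega(t)}\mu(A).$$
  \item The problem~\eqref{eq:ibvp} with $f=0$ and $g=0$ has a classical solution which is positive on $\R_+^*\times D$.
\end{enumerate}
\end{corollary}

Assertion~(i) covers the layer excluded in~\cite{KW2}. It concerns solutions defined on all of $D$, and we make no claim about local solutions. Assertion~(iii) shows that boundedness cannot be replaced by nonnegativity in the uniqueness statement, even in a ball. For parabolic equations, the link between intrinsic ultracontractivity and such solutions is found in Murata's work~\cite{Mur}.

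\begin{remark}
For $d\geq2$, Assumption~\ref{O1} cannot simply be dropped from Theorem~\ref{thm:two}. Take balls $\cO_0,\cO_1,\ldots$ with disjoint closures, and join each $\cO_j$, $j\geq1$, to $\cO_0$ by a thin corridor, so that the union $\cO$ is bounded and meets $\partial\cO_j$ only in a small cap $W_j$. Let $x_j$ be the center of $\cO_j$ with zero velocity. Then $S_1(x_j)\geq a_j>0$, whatever the corridors. By Theorem~\ref{thm:lip}(i) applied to $\cO_j$, the probability of hitting $\ov{W_j}$ by time $1$ is at most $a_j/j$ if $W_j$ is small enough. Thus $\PP^D_1(x_j,\cO_0\times\R^d)/S_1(x_j)\to0$, which rules out~\eqref{eq:two}.
\end{remark}

\section{The Initial-Boundary Value problem in a rough domain}\label{sec:ibvp}

In this section we prove Proposition~\ref{prop:exit} and Theorem~\ref{thm:ibvp}. Assumption~\ref{O1} is in force from now on.

\subsection{Translation of trajectories}

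By compactness, there is $r>0$ such that every ball $\BB(z,4r)$ with $z\in\ov\cO$ lies in $\cO$ or in one of the sets $U$ of Assumption~\ref{O1}. We can therefore fix finitely many points $z_i\in\ov\cO$ and unit vectors $e_i$ such that the balls $\BB(z_i,r)$ cover $\ov\cO$ and
\begin{equation}\label{eq:segment}
  \forall q\in\ov\cO\cap\ov\BB(z_i,2r),\quad\forall\epsilon\in(0,r],\qquad q+\epsilon e_i\in\cO.
\end{equation}
We record two further facts. Since $|\partial\cO|=0$, (B) gives
\begin{equation}\label{eq:atom}
  \forall t>0,\quad\forall x\in\ov D,\qquad\P(\tau^x=t)=0.
\end{equation}
Also, $S_t>0$ on $D$ by~(D) applied to balls contained in $\cO$. By the Markov property at a small time, it follows that $S_t>0$ on $\ov D\setminus\cR$.

Let $\widehat X$ be the solution of~\eqref{eq:Langevin} with $F=0$ started from $0$. For $h\in\cC^2([0,T],\R^d)$ we write
$$\bh=(h,\dot h),\qquad I(h)=\frac1{\sigma^2}\int_0^T\left(|\ddot h|+|\gamma||\dot h|+2\|F\|_\infty\right)^2\dd t.$$

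\begin{lemma}[Cost of a translation]\label{lem:shift}
Let $Z$ be either $X^x$ or $\widehat X$, and let $y=Z_0+\bh(0)$. The laws of $Z+\bh$ and $X^y$ on $\cC([0,T],\R^{2d})$ are equivalent, and for every Borel set $E$ of paths,
$$\P(X^y\in E)\geq\ee^{-I(h)}\,\P(Z+\bh\in E)^2.$$
\end{lemma}

\begin{proof}
The process $Y=Z+\bh$ solves~\eqref{eq:Langevin} with $B_t$ replaced by $B_t+\int_0^t\theta_s\dd s$. Here $\sigma\theta$ is $\ddot h+\gamma\dot h$, plus the force acting on $Z$, minus the value of $F$ at the position of $Y$. Thus $\int_0^T|\theta_s|^2\dd s\leq I(h)$. Let
$$\mathcal E=\exp\left(-\int_0^T\theta_s\cdot\dd B_s-\frac12\int_0^T|\theta_s|^2\dd s\right).$$
By Novikov's criterion, the Girsanov theorem and uniqueness in law, the law of $Y$ under $\mathcal E\,\dd\P$ is that of $X^y$. This gives the equivalence. Next, $\mathcal E^{-1}$ is the terminal value of an exponential martingale multiplied by $\exp(\int_0^T|\theta_s|^2\dd s)$, so $\E[\mathcal E^{-1}]\leq\ee^{I(h)}$. We conclude by the Cauchy-Schwarz inequality $\P(Y\in E)^2\leq\E[\mathcal E\one_{Y\in E}]\,\E[\mathcal E^{-1}]$.
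\end{proof}

\subsection{Proof of Proposition~\ref{prop:exit}}

\noindent\textbf{Step 1.} Fix $0<a<b$ and an index $i$. Let $E$ be the closed set of paths whose position stays in $\ov\cO\cap\ov\BB(z_i,2r)$ during $[a,b]$ and belongs to $\partial\cO$ at some time in $[a,b]$. Let $h(t)=\chi(t/a)e_i$, so that $\bh(0)=0$ and $\bh=(e_i,0)$ on $[a,b]$. By~\eqref{eq:segment}, adding $\epsilon\bh$ with $0<\epsilon\leq r$ to a path of $E$ produces a path outside $E$. The events $\{X^x+\epsilon\bh\in E\}$, $\epsilon\in[0,r]$, are therefore pairwise disjoint. There are uncountably many of them, so one has probability zero. Lemma~\ref{lem:shift} then gives $\P(X^x\in E)=0$.

Clearly $\tau^x\leq\ov\tau^x$. If the inequality is strict, there is $t\in(0,\ov\tau^x)$ with $q^x_t\in\partial\cO$. Then $X^x\in E$ for some $i$ and some rational numbers $a<t<b$. Hence $\tau^x=\ov\tau^x$ almost surely.

\medskip\noindent\textbf{Step 2.} On $\{\tau^x<\infty\}$ we have $q^x_{\tau^x}\in\partial\cO$. By Step~1, there are almost surely times strictly decreasing to $\tau^x$ at which the position lies outside $\ov\cO$. The process restarted at $\tau^x$ thus has exit time zero. By the strong Markov property and the zero-one law, $\P(\tau^x<\infty)=\P(\tau^x<\infty,X^x_{\tau^x}\in\cR)$.\qed

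\subsection{Proof of Theorem~\ref{thm:ibvp}}\label{ss:pf-ibvp}

We need two lemmas. The second one is standard and is proven in Appendix~\ref{app}.

\begin{lemma}[Continuity of the exit time]\label{lem:tau}
If $x_n\in\ov D$ converges to $x\in\ov D\setminus\Sigma$, then $\tau^{x_n}\to\tau^x$ almost surely in $[0,\infty]$.
\end{lemma}

\begin{proof}
By~(A), $X^{x_n}\to X^x$ locally uniformly in time. The complement of $\ov\cO$ is open, so $\limsup\tau^{x_n}\leq\ov\tau^x=\tau^x$. This settles the case $x\in\cR$. Otherwise $x\notin\ov\cR$. Let $s$ be a finite limit point of $(\tau^{x_n})$. By Proposition~\ref{prop:exit}, $X^x_s\in\ov\cR\subset\partial D$. Since $X^x_0\notin\ov\cR$, we get $s>0$, and therefore $s\geq\tau^x$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:montel}
Let $\mathcal G$ be a hypoelliptic operator with smooth coefficients on an open set $W$. Every locally uniformly bounded sequence of solutions of $\mathcal Gv=0$ has a subsequence which converges in $\cC^\infty(W)$ to a solution.
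\end{lemma}

Assertion~(i) follows from the definition of $\cR$ and the zero-one law.

\medskip\noindent\textbf{Uniqueness.} Let $v$ be a classical solution as in~(iv), $t>0$ and $x\in D$. Let $T_j$ be the minimum of $t-1/j$ and of the first time at which $|p^x_s|\geq j$ or $q^x_s$ is within distance $1/j$ of $\partial\cO$. For large $j$, the It\^o formula gives $v(t,x)=\E[v(t-T_j,X^x_{T_j})]$, since the derivatives of $v$ are bounded along the stopped path. The times $T_j$ increase to $t\wedge\tau^x$. The integrand converges to $f(X^x_t)$ on $\{\tau^x>t\}$ and, by Proposition~\ref{prop:exit}, to $g(X^x_{\tau^x})$ on $\{\tau^x<t\}$. By~\eqref{eq:atom} and dominated convergence, $v(t,x)=u(t,x)$. Assertion~(iv) will thus follow from (i)--(iii).

\medskip\noindent\textbf{Continuity.} Let $(t_n,x_n)\to(t,x)$, where either $t>0$ and $x\notin\Sigma$, or $t=0$ and $x\notin\ov\cR$. In both cases $\tau^x\neq t$ almost surely. By Lemma~\ref{lem:tau} and~(A), the random variable in~\eqref{eq:u} converges almost surely, so $u(t_n,x_n)\to u(t,x)$. If $u(0,\cdot)$ is continuous, the same two results apply to the expression $u(t,x)=\E[u(0,X^x_{t\wedge\tau^x})]$ and give continuity on $\{0\}\times\cR$. This proves~(ii).

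\medskip\noindent\textbf{Interior regularity.} Choose smooth open sets $\cO_n$ with $\ov{\cO_n}\subset\cO_{n+1}$ and $\bigcup_n\cO_n=\cO$, and set $D_n=\cO_n\times\R^d$. Extend $g$ to an element of $\cC^b(\R^{2d})$ by Tietze's theorem. Let $u_n$ be given by~\eqref{eq:u} in $D_n$, with the restrictions of $f$ and $g$ as data. By~(C), it is a smooth solution on $\R_+^*\times D_n$. For $x\in D$, the exit times from $D_n$ increase to $\tau^x$, so $u_n\to u$ pointwise and boundedly. The operator $\partial_t-\cL$ is hypoelliptic by H\"ormander's theorem~\cite{Hor}, and Lemma~\ref{lem:montel}, applied on each $\R_+^*\times D_j$, gives~(iii).

\medskip\noindent\textbf{Optimality.} Here $u(t,\cdot)=S_t$. Let $x=(q,p)\in\Sigma$. By~(ii), $S_t$ is continuous and zero at each point of $\cR$, and $x$ is a limit of such points. Hence $\liminf_{D\ni y\to x}S_t(y)=0$.

Choose $i$ with $q\in\BB(z_i,r)$. Since $S_t(x)>0$, the event
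$$E_0=\{\tau^x>t,\ q^x_s\in\BB(z_i,2r)\text{ for all }s\leq\eta\}$$
has positive probability for some $\eta\in(0,t)$. Let $h(s)=(1-\chi(s/\eta))e_i$ and $0<\epsilon\leq r$. The path $X^x+\epsilon\bh$ starts from $y_\epsilon=(q+\epsilon e_i,p)\in D$. On $E_0$ it stays in $D$ during $[0,t]$, by~\eqref{eq:segment}. Lemma~\ref{lem:shift} gives $S_t(y_\epsilon)\geq\ee^{-I(rh)}\P(E_0)^2$, a positive bound independent of $\epsilon$. This proves~(v).\qed

\section{Regular points of Lipschitz domains}\label{sec:lip}

\subsection{Proof of Theorem~\ref{thm:lip}}

Given a Lipschitz chart $(U,e,\Phi)$, we set $\zeta(t)=\Phi(\underline{q}^x_t)-q^x_t\cdot e$. Since $t\mapsto q^x_t$ is $\cC^1$, the function $\zeta$ is locally Lipschitz continuous.

\medskip\noindent\textbf{Proof of (i).} We may assume that $\mathcal N$ is a Borel subset of $[a,b]\times(\partial\cO\cap U)\times\R^d$, with $a>0$. Its image $\mathcal N'$ under $(t,q,p)\mapsto(t,\underline q,p)$ is a Borel set of Lebesgue measure zero in $\R\times e^\perp\times\R^d$. By~(B) and Fubini's theorem, the set
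$$\mathcal T=\{t\in[a,b]:(t,\underline q^x_t,p^x_t)\in\mathcal N'\}$$
almost surely has Lebesgue measure zero. So does its Lipschitz image $\zeta(\mathcal T)$.

Let $E$ be the set of paths whose graph meets $\mathcal N$. It is analytic, hence universally measurable. Let $h(t)=\chi(t/a)e$. On $[a,b]$, adding $\epsilon\bh$ changes neither $\underline q^x_t$ nor $p^x_t$. Thus $X^x+\epsilon\bh\in E$ if and only if $\epsilon\in\zeta(\mathcal T)$, and
$$\int_\R\P(X^x+\epsilon\bh\in E)\,\dd\epsilon=\E\left[|\zeta(\mathcal T)|\right]=0.$$
The integrand vanishes for some $\epsilon$, and Lemma~\ref{lem:shift} gives $\P(X^x\in E)=0$.

\medskip\noindent\textbf{Proof of (ii).} Let $x=(q,p)\in\Gamma^+\cup\Gamma^-$. In a chart around $q$ we have $\zeta(0)=0$, and $\dot\zeta(0)$ has the sign of $p\cdot n(q)$. Therefore $\Gamma^+\subset\cR$ and $\Gamma^-\cap\cR=\emptyset$. The set $\R_+^*\times(\partial D\setminus(\Gamma^+\cup\Gamma^-))$ is negligible, so the claim on $X^x_{\tau^x}$ follows from~(i) and Proposition~\ref{prop:exit}.

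Finally, let $x\in\cR$ and let $x_n\in D$ tend to $x$. By Lemma~\ref{lem:tau}, $\tau^{x_n}\to0$. Hence $x$ is the limit of the points $X^{x_n}_{\tau^{x_n}}\in\Gamma^+$.

\medskip\noindent\textbf{Proof of (iii).} Fix $t>0$ and $x\in D$. By~(i) and~(ii), almost surely on $\{\tau^x<t\}$, the function $v$ has limit $g(X^x_{\tau^x})$ at $(t-\tau^x,X^x_{\tau^x})$. This is the only use of the boundary condition in the uniqueness proof of Section~\ref{ss:pf-ibvp}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

For $x=(z,p)$, we have $q^x_t=z+tp+\sigma\int_0^tB_s\dd s+O(t^2)$ almost surely as $t\to0$. The law of the iterated logarithm for integrated Brownian motion~\cite[Theorem~1]{Lac} then gives, for every fixed unit vector $\xi$,
\begin{equation}\label{eq:lil}
  \limsup_{t\to0}\frac{(q^x_t-z-tp)\cdot\xi}{\kappa(t)}=\sigma\sqrt{2/3}\quad\text{almost surely.}
\end{equation}

\noindent\textbf{Proof of (i).} Let $x=(z,p)$ be the limit of points $(z^j,p^j)\in\Gamma^+$. Along a subsequence, $n(z^j)$ converges to a unit vector $\xi$. Then $p\cdot\xi\geq0$, and $(q-z)\cdot\xi\leq m(s)$ whenever $q\in\ov\cO$ and $|q-z|<s$. On $\{\tau^x>0\}$ we thus have, for small $t$,
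$$(q^x_t-z-tp)\cdot\xi\leq m\big((|p|+1)t\big)=o(\kappa(t)).$$
By~\eqref{eq:lil}, this event has probability zero. Hence $\ov{\Gamma^+}\subset\cR$, and Theorem~\ref{thm:lip}(ii) gives equality.

\medskip\noindent\textbf{Proof of (ii).} Let $\Phi(\underline q)=-\kappa(|\underline q|)$ near $0$, with $\kappa(0)=0$. Take a bounded connected open set $\cO$ which coincides with $\{q\cdot e>\Phi(\underline q)\}$ near the origin and has a smooth boundary elsewhere. For small $a\in e^\perp\setminus\{0\}$,
$$|\nabla\Phi(a)|\leq C\kappa(|a|)/|a|,\qquad|\nabla^2\Phi(a)|\leq C\kappa(|a|)/|a|^2.$$
The first bound increases with $|a|$ and the second decreases. If $|a-a'|\leq s$, we use the first when $|a|\leq2s$ and the second otherwise, and obtain $|\nabla\Phi(a)-\nabla\Phi(a')|\leq C\kappa(s)/s$. Therefore $\cO$ is $\cC^{1,\alpha}$ for all $\alpha<1/2$, and Taylor's formula gives $m(s)=O(\kappa(s))$.

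Let $x=(0,p)$ with $p\cdot e=0$ and $|p|^3>2\sigma^2/3$. As $n(0)=-e$, we have $x\in\ov{\Gamma^+}\subset\ov\cR$. On the other hand, $|\underline q^x_t|\sim t|p|$, and~\eqref{eq:lil} with $\xi=-e$ gives
$$\liminf_{t\to0}\frac{q^x_t\cdot e-\Phi(\underline q^x_t)}{\kappa(t)}=|p|^{3/2}-\sigma\sqrt{2/3}>0.$$
Thus $\tau^x>0$ almost surely, and $x\in\Sigma$.\qed

\section{Two-sided bounds on the transition density}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. We start from the following lemma, proven in Appendix~\ref{app}.

\begin{lemma}[Smooth density]\label{lem:density}
Under Assumption~\ref{O1}, the absorbed process has a transition density $\pp^D\in\cC^\infty(\R_+^*\times D\times D)$. It satisfies~\eqref{eq:kolmo}, the bound $\pp^D_t\leq\pp_t$, and the Chapman-Kolmogorov relation at every point.
\end{lemma}

For the rest of the section, Assumption~\ref{O2} holds as well, and $u$ denotes a time variable. We fix $q_*\in\cO$ and $\rho\in(0,1/2]$ with $\ov\BB(q_*,2\rho)\subset\cO$, and we set
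$$x_*=(q_*,0),\qquad K=\ov\BB(x_*,\rho),\qquad K'=\ov\BB(x_*,2\rho).$$
Let $\mathcal A$ be the family of Borel sets $A\subset K$ with $|A|\geq|K|/4$. The central estimate says that the process conditioned to survive reaches these sets with a probability bounded below, wherever it starts.

\begin{proposition}[Uniform return]\label{prop:return}
There is $C_1>0$ such that for all $t\in(0,1]$, $x\in D$ and $A\in\mathcal A$,
$$\PP^D_t(x,A)\geq\ee^{-C_1/t^3}S_t(x).$$
\end{proposition}

We first prove a lower bound for starting points in the sets
$$G_s=\left\{x\in D:S_s(x)\geq\ee^{-1/s^3}\right\},\qquad s\in(0,1],$$
and then remove this restriction by a multiscale argument.

\subsection{Velocity of a surviving trajectory}

\begin{lemma}[Velocity bound]\label{lem:speed}
There is $M\geq1$ such that for all $s\in(0,1]$ and $x=(q,p)\in D$,
\begin{equation}\label{eq:speed}
  \P\left(\tau^x>s,\ \sup_{u\leq s}|p^x_u|>M/s\right)\leq\frac12\ee^{-1/s^3},
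\end{equation}
and
\begin{equation}\label{eq:tail}
  S_s(q,p)\leq\exp\left(s^{-3}-|p|^3/M^3\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the diameter of $\cO$, $b=\|F\|_\infty+|\gamma|\ell$ and $B^*_s=\sup_{u\leq s}|B_u|$. From the identity $p^x_u-p=\int_0^uF(q^x_t)\dd t-\gamma(q^x_u-q)+\sigma B_u$ we get
\begin{equation}\label{eq:apriori}
  \forall u\leq s\wedge\tau^x,\qquad|p^x_u-p|\leq b+\sigma B^*_s.
\end{equation}
On $\{\tau^x>s\}$ we have $|\int_0^sp^x_u\dd u|\leq\ell$, so $|p|\leq\ell/s+b+\sigma B_s^*$. Hence $\sup_{u\leq s}|p^x_u|\leq\ell/s+2b+2\sigma B^*_s$ on this event. For $a>0$, the Gaussian maximal inequality gives
\begin{equation}\label{eq:gauss}
  \P(B^*_s\geq a/s)\leq2d\exp\left(-\frac{a^2}{2ds^3}\right).
\end{equation}
Taking $a^2=2d(1+\log(4d))$ and $M=1+\ell+2b+2\sigma a$ proves~\eqref{eq:speed}.

The bound~\eqref{eq:tail} is trivial if $|p|\leq M/s$. Otherwise, \eqref{eq:speed} gives $S_s(x)\leq S_{u}(x)\leq\ee^{-1/u^3}$ for all $u\in(M/|p|,s]$, and we let $u$ decrease to $M/|p|$.
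\end{proof}

\subsection{Return to the interior}

\begin{lemma}[Return from $G_s$]\label{lem:return}
There is $C_0>0$ such that $\PP^D_t(x,A)\geq\ee^{-C_0/s^3}$ for all $0<s\leq t\leq1$, $x\in G_s$ and $A\in\mathcal A$.
\end{lemma}

\begin{proof}
By~\eqref{eq:segment}, the set
$$Q=\ov\BB(q_*,2\rho)\cup\bigcup_i\Big(\big(\ov\cO\cap\ov\BB(z_i,2r)\big)+re_i\Big)$$
is a compact subset of $\cO$. Let $Q_s=Q\times\ov\BB(0,M/s)$, which contains $K'$. We first move the process to $Q_s$, and then to $A$.

\medskip\noindent\textbf{Step 1.} Choose $i$ such that the position of $x$ lies in $\BB(z_i,r)$, and let $s'=s\min(1/2,r/M)$. By~\eqref{eq:speed} and the definition of $G_s$, the event
$$E_1=\left\{\tau^x>s,\ \sup_{u\leq s}|p^x_u|\leq M/s\right\}$$
has probability at least $\frac12\ee^{-1/s^3}$. On $E_1$, we have $q^x_u\in\cO\cap\ov\BB(z_i,2r)$ for all $u\leq s'$.

Let $h(u)=r\chi(u/s')e_i$ on $[0,s']$. Then $\bh(0)=0$, $\bh(s')=(re_i,0)$ and $I(h)\leq C/s^3$. By~\eqref{eq:segment}, on $E_1$ the path $X^x+\bh$ stays in $D$ during $[0,s']$ and ends in $Q_s$. Lemma~\ref{lem:shift} yields
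\begin{equation}\label{eq:step1}
  \PP^D_{s'}(x,Q_s)\geq\ee^{-C/s^3}.
\end{equation}

\noindent\textbf{Step 2.} Let $T=t-s'\in[s/2,1]$. We construct a path of duration $T$ between arbitrary points $y=(q,p)$ and $w=(q',p')$ of $Q_s$.

Cover $Q$ by finitely many balls whose closures lie in $\cO$, and join their centers by polygonal lines in the connected set $\cO$. This provides $\delta>0$ and an integer $J$ such that any two points of $Q$ are joined by a polygonal line with at most $J$ segments, at distance greater than $2\delta$ from $\R^d\setminus\cO$. Running through each segment with the profile $\chi$, we get a smooth path $\varphi:[0,1]\to\cO$ from $q$ to $q'$ along such a line, with $\dot\varphi(0)=\dot\varphi(1)=0$ and $|\dot\varphi|+|\ddot\varphi|\leq C$.

Let $\beta(u)=u\max(1-u,0)^3$ and $\eta=s\min(1/2,\delta/(2M))\leq T$. For $u\in[0,T]$, set
$$h_{y,w}(u)=\varphi\left(\frac uT\right)+\eta\,\beta\left(\frac u\eta\right)p-\eta\,\beta\left(\frac{T-u}\eta\right)p'.$$
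This path is $\cC^2$, and it satisfies $\bh_{y,w}(0)=y$, $\bh_{y,w}(T)=w$ and $|h_{y,w}(u)-\varphi(u/T)|\leq2\eta M/s\leq\delta$. Its velocity is bounded by $C/s$. Each of the last two terms is supported in an interval of length $\eta$ and has acceleration at most $C/(\eta s)$. Therefore
$$I(h_{y,w})\leq C\left(T^{-3}+\eta^{-1}s^{-2}+s^{-2}\right)\leq C/s^3.$$

\noindent\textbf{Step 3.} By Gronwall's lemma, $\sup_{u\leq1}|\widehat X_u|\leq CB^*_1$. Hence the event $E_2=\{\sup_{u\leq1}|\widehat X_u|\leq\delta\wedge\rho\}$ has positive probability. On $E_2$ we have $A-\widehat X_T\subset K'$, so
$$\int_{K'}\P\left(E_2,\ w+\widehat X_T\in A\right)\dd w=|A|\,\P(E_2).$$
There is thus $w\in K'$ for which the integrand is at least $\P(E_2)|K|/(4|K'|)$. For every $y\in Q_s$, on $E_2$ the path $\widehat X+\bh_{y,w}$ stays in $D$ during $[0,T]$ and ends at $w+\widehat X_T$. Lemma~\ref{lem:shift} gives $\PP^D_T(y,A)\geq\ee^{-C/s^3}$. We conclude by~\eqref{eq:step1} and the Markov property at time $s'$.
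\end{proof}

\subsection{Proof of Proposition~\ref{prop:return}}

Fix an integer $L\geq8C_0+1$. For $j\geq0$, define
$$s_j=\frac{2^{-j}t}{4L},\qquad t_j=2Ls_j,\qquad\Pi_j=\{t_{j+1}+ls_j:l=0,\ldots,L-1\}.$$
Thus $t_0=t/2$, and $\Pi_j$ divides $[t_{j+1},t_j]$ into $L$ intervals of length $s_j$. Consider the events
$$H_j=\left\{\exists u\in\Pi_j:\tau^x>u,\ X^x_u\in G_{s_j}\right\}\in\mathcal F_{t_j}.$$

For $u\in\Pi_j$ we have $s_j\leq t-u\leq1$. The Markov property at time $u$ and Lemma~\ref{lem:return} give $\PP^D_t(x,A)\geq\ee^{-C_0/s_j^3}\,\PP^D_u(x,G_{s_j})$. Summing over $u\in\Pi_j$, we obtain
\begin{equation}\label{eq:H1}
  \P(H_j)\leq L\,\ee^{C_0/s_j^3}\,\PP^D_t(x,A).
\end{equation}
On $H_j^c\cap\{\tau^x>t_j\}$, at each time of $\Pi_j$ the process lies in $D\setminus G_{s_j}$ and survives for a further time $s_j$. Applying the Markov property $L$ times, we get from the definition of $G_{s_j}$ that
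\begin{equation}\label{eq:H2}
  \P\left(H_j^c\cap\{\tau^x>t_j\}\,\middle|\,\mathcal F_{t_{j+1}}\right)\leq\ee^{-L/s_j^3}.
\end{equation}

Let $N\geq1$. Either $H_0$ occurs, or $H_N$ does not, or $H_j^c\cap H_{j+1}$ occurs for some $j<N$. Since $H_{j+1}\in\mathcal F_{t_{j+1}}$ and $t_j\leq t$, the bound~\eqref{eq:H2} gives
$$S_t(x)\leq\P(H_0)+\sum_{j=0}^{N-1}\ee^{-L/s_j^3}\,\P(H_{j+1})+\ee^{-L/s_N^3}.$$
We let $N\to\infty$, and use~\eqref{eq:H1} together with $s_{j+1}^{-3}=8s_j^{-3}$. This yields
$$S_t(x)\leq L\left(\ee^{C_0/s_0^3}+\sum_{j\geq0}\ee^{(8C_0-L)/s_j^3}\right)\PP^D_t(x,A).$$
The series is at most $\sum_{j\geq0}\exp(-8^j)\leq1$, and $s_0=t/(4L)$. The proposition follows.\qed

\subsection{Proof of Theorem~\ref{thm:two}}

All the previous results also hold with $-\gamma$ in place of $\gamma$. We take $C_1$ valid for both processes.

\medskip\noindent\textbf{Step 1.} We claim that for $t\in(0,1]$ and $x,y\in D$,
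\begin{equation}\label{eq:factor}
  \ee^{-C/t^3}S_{t/2}(x)\,\wt S_{t/2}(\dia y)\leq\pp^D_t(x,y)\leq Ct^{-2d}S_{t/3}(x)\,\wt S_{t/3}(\dia y).
\end{equation}
For the upper bound, we write $\pp^D_t$ as the composition of three kernels $\pp^D_{t/3}$. We bound the middle one by~(B), and we integrate the last one using~\eqref{eq:kolmo}.

For the lower bound, let $s=t/2$ and $a=\ee^{-C_1/s^3}/|K|$. The set $\{z\in K:\pp^D_s(x,z)<aS_s(x)\}$ has measure less than $|K|/4$, since otherwise it would contradict Proposition~\ref{prop:return}. As $\dia K=K$, the same holds for $\{z\in K:\wt\pp^D_s(\dia y,\dia z)<a\wt S_s(\dia y)\}$. Integrating over the rest of $K$, we get
$$\pp^D_t(x,y)=\ee^{d\gamma s}\int_D\pp^D_s(x,z)\,\wt\pp^D_s(\dia y,\dia z)\,\dd z\geq\ee^{d\gamma s}\frac{|K|}2a^2S_s(x)\,\wt S_s(\dia y),$$
which proves the claim.

\medskip\noindent\textbf{Step 2.} We construct the eigenfunctions. By~\eqref{eq:factor} and~\eqref{eq:tail}, $\pp^D_1$ is positive and square integrable on $D\times D$. Jentzsch's theorem~\cite[Theorem~V.6.6]{Sch} states that a compact integral operator on $\mathrm L^2$ with a positive kernel has a positive spectral radius, and that this radius is an eigenvalue with an almost everywhere positive eigenfunction, unique up to a factor. We apply it to the operator $\PP^D_1$ and to its adjoint. We call their common spectral radius $\ee^{-\lambda}$, and the eigenfunctions $\phi$ and $\psi$, normalized by $\int_D\phi\psi=1$.

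We choose the versions for which~\eqref{eq:eigen} holds everywhere at $t=1$. By~\eqref{eq:factor} and dominated convergence, they are continuous, and
\begin{equation}\label{eq:phi}
  0<\phi\leq CS_{1/3},\qquad0<\psi\leq C\wt S_{1/3}\circ\dia.
\end{equation}
By~\eqref{eq:tail}, they are bounded and integrable.

For $t>0$, the function $\PP^D_t\phi\leq\|\phi\|_\infty S_t$ is again a positive eigenfunction of $\PP^D_1$ in $\mathrm L^2(D)$, with the same eigenvalue. So $\PP^D_t\phi=a(t)\phi$ for some $a(t)>0$. This holds everywhere, since both sides are reproduced by $\ee^\lambda\PP^D_1$. Taking suprema shows that $a(t)\leq1$, and $a(t+s)=a(t)a(s)$. Hence $a(t)=\ee^{-\lambda t}$. By~\eqref{eq:kolmo}, the same argument applies to $\psi\circ\dia$ and $\wt\PP^D_t$, which completes the proof of~\eqref{eq:eigen}. Finally, $\ee^{-\lambda}\int_D\psi=\int_D\psi S_1<\int_D\psi$ by~\eqref{eq:tail}, so $\lambda>0$.

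\medskip\noindent\textbf{Step 3.} Let $t\leq1$. By~\eqref{eq:eigen} and Proposition~\ref{prop:return} with $A=K$,
$$\Big(\min_K\phi\Big)\ee^{-C_1/t^3}S_t\leq\ee^{-\lambda t}\phi\leq\|\phi\|_\infty S_t.$$
Thus $c\phi\leq S_t\leq\ee^{C/t^3}\phi$, and likewise $c\psi\leq\wt S_t\circ\dia\leq\ee^{C/t^3}\psi$. Inserting these bounds in~\eqref{eq:factor} gives $|\log k_t|\leq C/t^3$.

\medskip\noindent\textbf{Step 4.} Let $\pi(\dd z)=\phi(z)\psi(z)\dd z$. By~\eqref{eq:eigen}, $k_t$ has integral $1$ against $\pi$ in each variable, and
$$k_{t+s}(x,y)=\int_Dk_s(x,z)k_t(z,y)\,\pi(\dd z).$$
By Step~3, $c_0\leq k_1\leq1/c_0$ for some $c_0\in(0,1)$. Hence $c_0\leq k_t\leq1/c_0$ for all $t\geq1$. Moreover,
$$k_{t+1}(x,y)-1=\int_D\left(k_1(x,z)-c_0\right)\left(k_t(z,y)-1\right)\pi(\dd z),$$
so $\|k_{t+1}-1\|_\infty\leq(1-c_0)\|k_t-1\|_\infty$. There is therefore $\alpha>0$ such that $|\log k_t|\leq C\ee^{-2\alpha t}$ for $t\geq1$. Together with Step~3, this proves~\eqref{eq:two}.

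\medskip\noindent\textbf{Step 5.} It remains to prove optimality. Let $t$ be small and $A=\{(q,p)\in D:|q-q_*|\geq\rho\}$. By~\eqref{eq:apriori} and~\eqref{eq:gauss},
$$(\inf k_t)\,\ee^{-\lambda t}\phi(x_*)\int_A\psi\leq\PP^D_t(x_*,A)\leq\P\big(t(b+\sigma B^*_t)\geq\rho\big)\leq\ee^{-c/t^3}.$$
Next let $x=(q_*,p)$ with $|p|=\rho/t$. By~\eqref{eq:apriori}, the position stays in $\ov\BB(q_*,2\rho)$ up to time $t$ on the event $\{t(b+\sigma B^*_t)\leq\rho\}$. Using~\eqref{eq:phi} and~\eqref{eq:tail}, we get
$$\frac12\leq S_t(x)\leq(\sup k_t)\,\phi(x)\int_D\psi\leq C(\sup k_t)\exp\left(-\frac{\rho^3}{M^3t^3}\right).$$
These two estimates give the last assertion of the theorem.\qed

\section{Boundary continuity and consequences of the two-sided bounds}\label{sec:cons}

\subsection{Completion of the proof of Theorem~\ref{thm:density}}

The first assertion is contained in Lemma~\ref{lem:density}. Let $\wt X$ be driven by a Brownian motion independent of $B$. For $0<2s<t$ and $x,y\in D$, the Chapman-Kolmogorov relation and~\eqref{eq:kolmo} give
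$$\pp^D_t(x,y)=\ee^{d\gamma s}\,\E\left[\one_{\tau^x>s}\one_{\wt\tau^{\dia y}>s}\,\pp^D_{t-2s}\big(X^x_s,\dia\wt X^{\dia y}_s\big)\right].$$
The right-hand side is defined for all $x,y\in\ov D$. Recall that $X$ and $\wt X$ have the same sets $\cR$ and $\Sigma$. By Lemma~\ref{lem:tau}, \eqref{eq:atom}, (A), (B) and dominated convergence, it is continuous on $(2s,\infty)\times(\ov D\setminus\Sigma)\times(\ov D\setminus\dia\Sigma)$. This defines the extension, which does not depend on $s$ because $D$ is dense in $\ov D$.

The extension vanishes if $x\in\cR$ or $\dia y\in\cR$. Otherwise, both indicators equal $1$ with probability $S_s(x)\wt S_s(\dia y)>0$. Under Assumption~\ref{O2}, $\pp^D_{t-2s}$ is positive on $D\times D$ by~\eqref{eq:two}, so the expectation is positive.\qed

\subsection{Proof of Corollary~\ref{cor}}

Integrating~\eqref{eq:two} against $f_i$ shows that $u_i(t,x)$ is within a factor $\ee^{\pm\omega(t)}$ of $\ee^{-\lambda t}\phi(x)\int_D\psi f_i$. This gives~(i). The same estimate for $\one_A$ and $\one_D$, integrated against $\nu$, gives~(ii).

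To prove~(iii), take $y_n\in D$ with $|y_n|\to\infty$ and set $v_n(t,x)=\pp^D_t(x,y_n)/\psi(y_n)$. These functions solve $\partial_tv=\cL v$, and
$$\ee^{-\omega(t)-\lambda t}\phi(x)\leq v_n(t,x)\leq\ee^{\omega(t)-\lambda t}\phi(x).$$
By Lemma~\ref{lem:montel}, a subsequence converges to a smooth solution $v$ with the same bounds. In particular $v>0$. By~\eqref{eq:phi} and Theorem~\ref{thm:ibvp}(ii), $v$ tends to $0$ at every point of $\R_+^*\times\cR$.

It remains to show that $v(t,\cdot)\to0$ locally uniformly on $D$ as $t\to0$. Let $V'\subset V\subset D$ be concentric closed balls with different radii, and let $n$ be so large that $y_n\notin V$. Let $T_n$ be the hitting time of $\dia V$ by $\wt X^{\dia y_n}$. By~(B),
$$\varepsilon(t):=\sup\left\{\wt\pp_s(\dia z,\dia x):0<s\leq t,\ z\in\partial V,\ x\in V'\right\}$$
tends to $0$ with $t$. The strong Markov property at $T_n$ and~\eqref{eq:kolmo} give, for $t\leq1$,
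$$\pp^D_t(x,y_n)\leq C\varepsilon(t)\,\P\left(T_n<1\wedge\wt\tau^{\dia y_n}\right)$$
for almost every $x\in V'$, and hence for all $x\in V'$ by continuity. By~\eqref{eq:kolmo} and~\eqref{eq:eigen}, the process
$$\ee^{(\lambda+d\gamma)s}\,\one_{\wt\tau^{\dia y_n}>s}\,\psi\big(\dia\wt X^{\dia y_n}_s\big),\qquad s\in[0,1],$$
is a bounded right-continuous martingale. Stopping it at $T_n\wedge1$ shows that the last probability is at most $C\psi(y_n)/\min_V\psi$. Therefore $v_n(t,\cdot)\leq C\varepsilon(t)/\min_V\psi$ on $V'$, and the same bound holds for $v$.\qed

\appendix
\section{Proof of Lemmas~\ref{lem:montel} and~\ref{lem:density}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:montel}]
By hypoellipticity, the space of solutions is closed both in $\cC(W)$ and in $\cC^\infty(W)$. By the open mapping theorem, these two Fr\'echet spaces induce the same topology on it. A locally uniformly bounded sequence of solutions is thus bounded in $\cC^\infty(W)$, and the Arzel\`a-Ascoli theorem applies.
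\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $D_n$ be the smooth cylinders of Section~\ref{ss:pf-ibvp}. The densities $\pp^{D_n}_t(x,y)$ given by~(D) are continuous, and the corresponding measures increase with $n$. So the densities increase pointwise and are bounded by $\pp_t(x,y)$. Let $\pp^D_t(x,y)$ be their limit. A trajectory stays in $D$ during $[0,t]$ if and only if it stays in some $D_n$. By monotone convergence, $\pp^D_t(x,\cdot)$ is therefore a density of $\PP^D_t(x,\cdot)$.

Each $\pp^{D_n}$ is annihilated by $\cL_x+\cL_y^*-2\partial_t$. This operator is hypoelliptic by H\"ormander's theorem~\cite{Hor}: the brackets of the velocity derivatives with its drift provide all position derivatives, and the drift itself then provides $\partial_t$. By Lemma~\ref{lem:montel}, $\pp^D$ is smooth and all derivatives of $\pp^{D_n}$ converge locally uniformly. Hence~\eqref{eq:kolmo} passes to the limit. The Chapman-Kolmogorov relation holds for almost every $y$ by the Markov property. Both sides are continuous in $y$, by~(B) and dominated convergence, so it holds for every $y$.
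\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} B. Avelin and M. Hou. Weak and Perron solutions for stationary Kramers-Fokker-Planck equations in bounded domains. \emph{Potential Anal.}, 64:11, 2026.
\bibitem{Ban} R. Ba\~nuelos. Intrinsic ultracontractivity and eigenfunction estimates for Schr\"odinger operators. \emph{J. Funct. Anal.}, 100, 1991.
\bibitem{BB} R. F. Bass and K. Burdzy. Lifetimes of conditioned diffusions. \emph{Probab. Theory Related Fields}, 91, 1992.
\bibitem{CLRRV} N. Champagnat, T. Leli\`evre, M. Ramil, J. Reygner, and D. Villemonais. Quasi-stationary distribution for kinetic SDEs with low regularity coefficients. arXiv:2410.01042.
\bibitem{DS} E. B. Davies and B. Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.}, 59, 1984.
\bibitem{Dav} B. Davis. Intrinsic ultracontractivity and the Dirichlet Laplacian. \emph{J. Funct. Anal.}, 100, 1991.
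\bibitem{DLS} Yu. A. Davydov, M. A. Lifshits, and N. V. Smorodina. \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society, 1998.
\bibitem{GNW} A. Guillin, B. Nectoux, and L. Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \emph{J. Eur. Math. Soc.}, 26, 2024.
\bibitem{Hor} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119, 1967.
\bibitem{HJJ} H. J. Hwang, J. Jang, and J. Jung. The Fokker-Planck equation with absorbing boundary conditions in bounded domains. \emph{SIAM J. Math. Anal.}, 50, 2018.
\bibitem{HJV} H. J. Hwang, J. Jang, and J. J. L. Vel\'azquez. The Fokker-Planck equation with absorbing boundary conditions. \emph{Arch. Ration. Mech. Anal.}, 214, 2014.
\bibitem{KW1} K. Kim and M. Weidner. Sharp regularity near the grazing set for kinetic Fokker-Planck equations. arXiv:2603.04121.
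\bibitem{KW2} K. Kim and M. Weidner. Boundary Harnack estimates of optimal order for kinetic Fokker-Planck equations. arXiv:2606.10185.
\bibitem{Lac} A. Lachal. Local asymptotic classes for the successive primitives of Brownian motion. \emph{Ann. Probab.}, 25, 1997.
\bibitem{LRR} T. Leli\`evre, M. Ramil, and J. Reygner. A probabilistic study of the kinetic Fokker-Planck equation in cylindrical domains. \emph{J. Evol. Equ.}, 22, 2022. arXiv:2010.10157.
\bibitem{LRRqsd} T. Leli\`evre, M. Ramil, and J. Reygner. Quasi-stationary distribution for the Langevin process in cylindrical domains, Part I: existence, uniqueness and long-time convergence. \emph{Stochastic Process. Appl.}, 144, 2022.
\bibitem{Mur} M. Murata. Integral representations of nonnegative solutions for parabolic equations and elliptic Martin boundaries. \emph{J. Funct. Anal.}, 245, 2007.
\bibitem{NV} L. Niebel and L. Valentini. Sharp kinetic trace theory. arXiv:2607.24708.
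\bibitem{Ram} M. Ramil. Explicit two-sided estimates and exact boundary regularity for the kinetic Fokker-Planck equation. arXiv:2209.02378.
\bibitem{RR} M. Ramil and M. Rousset. Regular points and the boundary-value problem for a hypoelliptic process in a general smooth domain. arXiv:2609.39409.
\bibitem{Sch} H. H. Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.
\bibitem{Sil} L. Silvestre. H\"older estimates for kinetic Fokker-Planck equations up to the boundary. \emph{Ars Inven. Anal.}, 2022.
\bibitem{Zhu22} Y. Zhu. Regularity of kinetic Fokker-Planck equations in bounded domains. arXiv:2206.04536.
\bibitem{Zhu25} Y. Zhu. Sharp boundary regularity properties for hypoelliptic kinetic equations. arXiv:2509.02536.
\end{thebibliography}

\end{document}
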